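\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lex}{\ \ \le_{\exists}\ \ }
\newcommand{\lall}{\ \ \le_{\forall}\ \ }

\title{Thickets on a Trellis: Tight Integrality Gaps for\\ Coalition Games on Interaction Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graphical coalition game, a group of agents can create wealth only if it is connected in an interaction graph $G$. Bousquet, Li and Vetta showed that the thicket number $\tau$ of $G$ governs the integrality gaps of the covering and packing LPs of such games. For the worst game on $G$, the primal gap lies between $\tau/4$ and $\tau$. The dual gap, which is the relative cost of stability, lies between $c\tau^{\delta}$ and $\tau$. They asked for the correct order of the last lower bound. Later work on brambles yields $\sqrt{\tau}/\mathrm{polylog}\,\tau$.

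We prove that every interaction graph carries a game with dual gap at least $\frac1{10}\sqrt{\tau}$. This is optimal up to the constant. The main tool is a theorem that finds a light connected transversal of a partitioned well-linked set under arbitrary vertex weights. We also show that a fractional version of the thicket number determines the worst dual gap of each individual graph to within a factor of two. Finally, we prove that the constant $\frac14$ for the primal gap is best possible.
\end{abstract}

\section{Introduction}

When a group of agents divides its joint earnings, any subgroup that could earn more alone has a reason to leave. Which subgroups can act on that reason depends on who can talk to whom. Myerson~\cite{Mye77} modelled this with an \emph{interaction graph} $G=(V,E)$ on the agents. We call a non-empty set $S\subseteq V$ \emph{connected} if $G[S]$ is connected. A \emph{game} $\cG$ over $G$ is a valuation $v:2^V\to\mathbb{Z}_{\ge0}$, not identically zero, that vanishes on every set that is not connected. The game is \emph{simple} if all values are $0$ or $1$.

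Write $x(S)=\sum_{u\in S}x_u$. The cheapest payment to which no coalition objects is given by the first linear program below. The second is its dual.
\[
\begin{array}{lll}
\texttt{Covering-LP:} & \min\ x(V) & \text{s.t. } x(S)\ge v(S)\ \ \forall S\subseteq V,\quad x\ge0,\\[6pt]
\texttt{Packing-LP:} & \max\ \sum_S v(S)\,y_S & \text{s.t. } \sum_{S\ni u}y_S\le1\ \ \forall u\in V,\quad y\ge0.
\end{array}
\]
Their fractional optima are $\kappa^f(\cG)=\rho^f(\cG)$, and their integral optima are $\kappa(\cG)$ and $\rho(\cG)$.

\subsection{The Cost of Stability and the Thicket Number}

The most that the agents can earn, by splitting into disjoint coalitions, is $\rho(\cG)$.\footnote{This is the value of the grand coalition in the superadditive cover of $v$. Passing to that cover changes none of the four optima.} Hence the \emph{dual integrality gap} $\rho^f/\rho$ is the factor by which their earnings must be subsidized before a stable division exists. It is the relative form of the cost of stability~\cite{BEM09}, and it defines the multiplicative least-core. The \emph{primal integrality gap} $\kappa/\kappa^f$ is the price of paying in whole units.

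Meir et al.~\cite{MZER13} bounded both gaps by $\omega(G)+1$, where $\omega(G)$ is the treewidth. Bousquet, Li and Vetta~\cite{BLV15} introduced a sharper parameter. A \emph{thicket} is a family of pairwise intersecting connected sets. Its \emph{hitting size} is the least number of vertices needed to meet all its members. The \emph{thicket number} $\tau(G)$ is the largest hitting size of a thicket in $G$. We borrow their notation: $\le_\exists$ marks an inequality that holds for some game over $G$, and $\le_\forall$ one that holds for all games over $G$. They proved that the worst ratio $\kappa/\rho$ is exactly $\tau(G)$, and that, for some constants $c,\delta>0$,
\begin{align}
\tfrac14\,\tau(G)&\lex\frac{\kappa(\cG)}{\kappa^f(\cG)}\lall\tau(G),\label{eq:primal}\\
c\cdot\tau(G)^\delta&\lex\frac{\rho^f(\cG)}{\rho(\cG)}\lall\tau(G).\label{eq:dual}
\end{align}
They showed that both upper bounds have the right order, but neither lower bound was settled. The best constant in (\ref{eq:primal}) was placed between $\frac14$ and $\frac12$. The exponent in (\ref{eq:dual}) was shown to be at most $\frac12$, and its true value was posed as an open question.

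\subsection{Our Results}

The lower bound in (\ref{eq:dual}) comes from a grid minor, so the grid theorem of Hajiaghayi~\cite{Haj26} allows any $\delta<\frac16$. Grid minors cannot give more than $O(\sqrt{\tau/\log\tau})$ in general~\cite{RST94}. Work on brambles does better than the known grid theorems, although it does not discuss games. Grohe and Marx~\cite{GM09} found brambles of polynomial size with hitting size $\Omega(\sqrt{\omega}/\log^2\omega)$. Hatzel et al.~\cite{HKPS22} found brambles with $\sqrt\omega/\mathrm{polylog}\,\omega$ members that use each vertex at most twice; this is still reported as the best bound of its kind in~\cite{CLNS26}. Take such a bramble inside a degree-three treewidth sparsifier~\cite{CC15}, and add to each member its neighbours there. The result is a thicket that uses each vertex at most eight times, and so a dual gap of $\sqrt\tau/\mathrm{polylog}\,\tau$. We know of no better bound in the literature.

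Our main result removes every logarithmic factor and answers the question of~\cite{BLV15}.

\begin{theorem}\label{thm:main}
For any interaction graph $G$, the dual integrality gap satisfies
\[
\tfrac1{10}\sqrt{\tau(G)}\ \ \le\ \ \tfrac1{10}\sqrt{\omega(G)+1}\lex\frac{\rho^f(\cG)}{\rho(\cG)}.
\]
The game can be chosen to be simple, with at most $|V|$ coalitions of value one, and these form a thicket.
\end{theorem}

On a clique, every game has dual gap at most $\sqrt{8\tau}$ \cite[Lemma 5.3]{BLV15}. So Theorem~\ref{thm:main} is optimal up to the constant. It also removes the factor $\log^2\omega$ from the hitting size in the theorem of Grohe and Marx.

The proof rests on a transversal theorem, given in Section~\ref{sec:transversal}. Its closest relative is the hitting theorem for unweighted vertex expanders with which Lin~\cite{Lin26} and, independently, Conroy, Le and Spalding-Jamieson~\cite{CLS26} proved the Alon--Seymour--Thomas separator conjecture. We use the same averaging over random sets of indices as they do. Our graphs need not expand and our weights are arbitrary, so their second-moment estimate fails here. We replace it with an estimate for maxima of Lipschitz functions.

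Cliques and grids show that the thicket number alone cannot locate the dual gap between $\sqrt\tau$ and $\tau$. A fractional version can. The \emph{fractional hitting size} of a thicket $\cH$ is the least value of $x(V)$ over all $x\ge0$ with $x(H)\ge1$ for every $H\in\cH$. The \emph{fractional thicket number} $\tau^f(G)$ is the largest fractional hitting size of a thicket in $G$. In Section~\ref{sec:dual} we deduce the following from a colouring theorem of Reed and Seymour~\cite{RS98}.

\begin{theorem}\label{thm:frac}
For any interaction graph $G$, the dual integrality gap satisfies
\[
\tau^f(G)\lex\frac{\rho^f(\cG)}{\rho(\cG)}\lall2\,\tau^f(G).
\]
\end{theorem}

Now consider the primal gap. The examples in~\cite{BLV15} leave room for the constant in (\ref{eq:primal}) to be raised to $\frac12$. In Section~\ref{sec:primal} we show that it cannot be raised at all.

\begin{theorem}\label{thm:primal}
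For every $\varepsilon>0$ there are interaction graphs $G$, of arbitrarily large thicket number, whose primal integrality gap satisfies
\[
\frac{\kappa(\cG)}{\kappa^f(\cG)}\lall\left(\tfrac14+\varepsilon\right)\tau(G).
\]
\end{theorem}

We do not determine the best constants in Theorems~\ref{thm:main} and~\ref{thm:frac}. Also, the packings behind Theorem~\ref{thm:main} need not be half-integral. Whether the logarithms in~\cite{HKPS22} can be removed while each vertex is used only twice remains open.

\section{Thickets and Trellises}

This section contains the graph theory behind Theorem~\ref{thm:main}. We first find a substitute for the rows of a grid, and then a substitute for its columns. Throughout, $[q]=\{1,\dots,q\}$.

\subsection{Brambles and Fractional Thickets}

A \emph{bramble} is a family of connected sets in which the union of any two members is connected. Its hitting size is defined as for thickets.

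\begin{theorem}[Seymour and Thomas~\cite{ST93}]\label{thm:ST}
The largest hitting size of a bramble in $G$ is $\omega(G)+1$.
\end{theorem}

Every thicket is a bramble, so $\tau^f(G)\le\tau(G)\le\omega(G)+1$. If brambles replace thickets in the definition of $\tau^f$, we obtain the fractional Hadwiger number studied by Fox~\cite{Fox11}. The three test cases of~\cite{BLV15} show how $\tau^f$ compares with $\tau$.

\medskip
\noindent\texttt{Example 1: Trees.} Pairwise intersecting subtrees share a vertex, so $\tau^f=\tau=1$.

\medskip
\noindent\texttt{Example 2: Cliques.} Here $\tau(K_n)=\lceil n/2\rceil$, but $\tau^f(K_n)\le\sqrt n$. Indeed, a member of a thicket with at most $\sqrt n$ vertices is itself a hitting set. If there is no such member, weight $1/\sqrt n$ on every vertex is a fractional hitting set.

\medskip
\noindent\texttt{Example 3: Grids.} In the $k\times k$ grid, the unions of one row and one column form a thicket. For any weights $x$, some row and some column each weigh at most $x(V)/k$. Thus $\tau^f\ge k/2$.

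\medskip
We will imitate the last example in an arbitrary graph. The rows will be fixed in advance, but the column will be chosen after the weights are known.

\subsection{Trellises}

A set $U\subseteq V$ is \emph{well-linked} if any two disjoint subsets $A,B\subseteq U$ of equal size are joined by $|A|$ vertex-disjoint paths in $G$. Subsets of a well-linked set are well-linked. A \emph{$(q,s)$-trellis} consists of
\begin{enumerate}
\item[(i)] pairwise disjoint connected sets $R_1,\dots,R_q$, called \emph{rows}, and
\item[(ii)] subsets $U_i\subseteq R_i$, each of size $s$, whose union is well-linked.
\end{enumerate}

The next lemma combines standard facts about brambles; see Reed~\cite{Reed97}. The path in its proof is due to Birmel\'e, Bondy and Reed~\cite{BBR07}, and Reed and Wood~\cite{RW12} cut such a path into pieces for a similar purpose.

\begin{lemma}\label{lem:trellis}
If $q$ and $s$ are positive integers with $qs\le\omega(G)+1$, then $G$ contains a $(q,s)$-trellis.
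\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ST}, there is a bramble $\cF$ with a minimum hitting set $X$ of size $\omega(G)+1$.

First, $X$ is well-linked. Otherwise, by Menger's theorem, there are disjoint sets $A,B\subseteq X$ of equal size and a set $Z$, with $|Z|<|A|$, that meets every path from $A$ to $B$. The set $(X\setminus A)\cup Z$ is smaller than $X$, so some $F_A\in\cF$ avoids it. As $F_A$ meets $X$, it meets $A$. Likewise, some $F_B\in\cF$ avoids $Z$ and meets $B$. Then the connected set $F_A\cup F_B$ contains a path from $A$ to $B$ that avoids $Z$, a contradiction.

Second, some path meets every member of $\cF$. Consider the paths $P$ for which some $F\in\cF$ meets $P$ in exactly one vertex, that vertex being an end $p$ of $P$. A single vertex of a member is such a path. Choose one that meets as many members as possible, and suppose it misses $F'\in\cF$. The connected set $F\cup F'$ meets $P$ only in $p$. Extend $P$ by a shortest path from $p$ to $F'$ within $F\cup F'$. The new path meets $F'$ only in its new end, and it meets more members than $P$ does. This contradicts the choice of $P$.

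Third, a set of fewer than $|X|$ vertices misses some member of $\cF$, and that member meets both $X$ and $P$. So no such set separates $X$ from $P$. By Menger's theorem there are disjoint paths $Q_u$, one for each $u\in X$, such that $Q_u$ starts at $u$ and meets $P$ exactly in its last vertex.

Order $X$ by the positions of these last vertices along $P$, and let $U_1,\dots,U_q$ be the first $q$ blocks of $s$ consecutive elements. Let $R_i$ consist of the paths $Q_u$ for $u\in U_i$, together with the shortest subpath of $P$ containing their last vertices. These sets are connected and pairwise disjoint.
\end{proof}

\subsection{The Light Transversal Theorem}\label{sec:transversal}

Our columns come from the following theorem.

\begin{theorem}\label{thm:transversal}
Let $U_1,\dots,U_q$ be pairwise disjoint sets of $s\ge1$ vertices each, whose union $U$ is well-linked. For any weights $x:V\to\mathbb{R}_{\ge0}$, there is a connected set $S$ that meets every $U_i$ and satisfies
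\[
x(S)\le\frac{12}{s}\,x(V).
\]
\end{theorem}

The constant is independent of $q$. The factor $1/s$ is needed, as weights spread evenly over $U_1$ show.

Let $k=qs=|U|$. Since $U$ is well-linked, it lies in one component of $G$. If $x(V)=0$, that component will do. So we may rescale and assume for the rest of this section that
\[
x(V)=k.
\]
Our target is then $x(S)\le12q$. For $J\subseteq[q]$, put $U_J=\bigcup_{i\in J}U_i$.

Call $f:U\to\mathbb{R}$ \emph{Lipschitz} if $|f(u)-f(w)|\le x(P)$ whenever $P$ is a path of $G$ with ends $u,w\in U$. Here $x(P)$ includes the weights of the ends. This property is preserved by negation, by adding a constant and by taking pointwise maxima. Call $f$ \emph{$\theta$-low} if $f(u)>\theta$ for at most $k/2$ vertices $u\in U$.

On an expander, the proofs in~\cite{CLS26,Lin26} use the fact that Lipschitz functions have small variance. That is false in our setting. If all the weight sits on one vertex of $U$, the function $x|_U$ is Lipschitz and has variance $k-1$. We use the following estimate instead.

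\begin{lemma}\label{lem:average}
Let $1\le m\le q$ and $t_m=\lfloor\log_2(q/m)\rfloor$. For each $J\subseteq[q]$ of size $m$, let $f_J$ be Lipschitz and $0$-low. Then the average of $f_J(u)$, over all pairs $(J,u)$ with $|J|=m$ and $u\in U_J$, is at most $4t_m+2$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
For $I\subseteq[q]$ and $u\in U$, let $c_I(u)$ be the least weight of a connected set that contains $u$ and meets $U_i$ for every $i\in I$. Adding a path from $u$ to $w$ turns a feasible set for $u$ into one for $w$, so $c_I$ is Lipschitz. Moreover,
\begin{equation}\label{eq:free}
c_{I\cup\{i\}}(u)=c_I(u)\qquad\text{whenever }u\in U_i.
\end{equation}
For $1\le m\le q$, let $a_m$ be the average of $c_I(u)$ over all pairs $(I,u)$ with $|I|=m$ and $u\in U_I$. It suffices to show that $a_q\le12q$. By (\ref{eq:free}), $a_1$ is the average of $x_u$ over $U$, so $a_1\le1$.

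Fix $1\le m<q$. Take a pair $(I,u)$ with $|I|=m$ and $u\in U\setminus U_I$, and add to $I$ the index $i$ for which $u\in U_i$. This is a bijection onto the pairs that define $a_{m+1}$. Hence, by (\ref{eq:free}), $a_{m+1}$ is the average of $c_I(u)$ over all pairs with $|I|=m$ and $u\in U_{[q]\setminus I}$.

Let $\mu_I$ be a median of $c_I$ on $U$. Both $c_I-\mu_I$ and $\mu_I-c_I$ are Lipschitz and $0$-low. Choose $I$ uniformly among the sets of size $m$. Then choose $u$ uniformly from $U_{[q]\setminus I}$ and $w$ uniformly from $U_I$. We obtain
\begin{align*}
a_{m+1}-a_m&=\mathbb{E}\,[c_I(u)-\mu_I]+\mathbb{E}\,[\mu_I-c_I(w)]\\
&\le(4t_{q-m}+2)+(4t_m+2).
\end{align*}
Here Lemma~\ref{lem:average} is applied with $J=[q]\setminus I$ for the first term and with $J=I$ for the second.

For each $j\ge1$, at most $q/2^j$ values of $m$ have $t_m\ge j$. Thus $\sum_{m=1}^{q-1}t_m\le q$. Summing over $m$ gives
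\[
a_q\le1+8q+4(q-1)\le12q.\qedhere
\]
\end{proof}

The proof of Lemma~\ref{lem:average} takes two short steps. The first is where the disjoint paths are used.

\begin{lemma}\label{lem:excess}
If $f$ is Lipschitz and $\theta$-low, then $\sum_{u\in U}\max\{f(u)-\theta,0\}\le k$.
\end{lemma}

\begin{proof}
Let $A=\{u\in U:f(u)>\theta\}$. Since $|A|\le k/2$, there is a set $B\subseteq U\setminus A$ of the same size. Join $A$ to $B$ by $|A|$ disjoint paths. The path that starts at $u\in A$ ends at a vertex where $f\le\theta$, so it weighs at least $f(u)-\theta$. Together the paths weigh at most $x(V)=k$.
\end{proof}

\begin{lemma}\label{lem:max}
The pointwise maximum of $2^t$ Lipschitz $0$-low functions is $4t$-low.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. For $t\ge1$, split the functions into two equal groups, with maxima $g$ and $h$. Both are Lipschitz and $(4t-4)$-low. By Lemma~\ref{lem:excess}, each exceeds $4t$ on at most $k/4$ vertices. So $\max\{g,h\}$ exceeds $4t$ on at most $k/2$ vertices.
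\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $t=t_m$, so that $q/2<2^tm\le q$. Take any pairwise disjoint sets $J_1,\dots,J_{2^t}\subseteq[q]$ of size $m$. Put $g=\max_jf_{J_j}$ and $W=\bigcup_jU_{J_j}$, and note that $|W|=2^tms>k/2$. The function $g$ is Lipschitz, and it is $4t$-low by Lemma~\ref{lem:max}. Lemma~\ref{lem:excess} now gives
\[
\frac1{2^t}\sum_{j=1}^{2^t}\frac1{ms}\sum_{u\in U_{J_j}}f_{J_j}(u)
\ \le\ \frac1{|W|}\sum_{u\in W}g(u)
\ \le\ 4t+\frac{k}{|W|}\ \le\ 4t+2.
\]
Choose the sequence $J_1,\dots,J_{2^t}$ uniformly at random. Each $J_j$ is then a uniformly random set of size $m$. So the expectation of the left side is the average in the lemma.
\end{proof}

\section{The Dual Integrality Gap}\label{sec:dual}

We now return to games. For a non-empty thicket $\cH$, let $\cG_\cH$ be the simple game in which exactly the members of $\cH$ have value one. No two members are disjoint, so $\rho(\cG_\cH)=1$. The {\tt Covering-LP} of this game computes the fractional hitting size of $\cH$. By duality,
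\begin{equation}\label{eq:game}
\frac{\rho^f(\cG_\cH)}{\rho(\cG_\cH)}=\text{the fractional hitting size of }\cH.
\end{equation}
So for Theorem~\ref{thm:main} we need a thicket that is hard to hit even fractionally. A trellis supplies one.

\begin{lemma}\label{lem:cross}
If $G$ contains a $(q,s)$-trellis, then $\tau^f(G)\ge\left(\frac1q+\frac{12}s\right)^{-1}$.
\end{lemma}

\begin{proof}
Let $\cH$ consist of all connected sets that contain some row and meet every row. If $H,H'\in\cH$, then $H'$ meets the row contained in $H$. Thus $\cH$ is a thicket.

Let $x$ be a fractional hitting set for $\cH$. The rows are disjoint, so $x(R_i)\le x(V)/q$ for some $i$. By Theorem~\ref{thm:transversal}, some connected set $S$ meets every row and has $x(S)\le12\,x(V)/s$. Then $R_i\cup S\in\cH$, and so
\[
1\le x(R_i\cup S)\le\left(\frac1q+\frac{12}s\right)x(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
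Let $b=\sqrt{\omega(G)+1}$. We claim that $\tau^f(G)\ge b/10$. If $b\le10$, a thicket with one member suffices. Otherwise, put $q=\lceil b/4\rceil$ and $s=\lceil2b\rceil$. Then
\[
qs\le\left(\tfrac b4+1\right)(2b+1)=\tfrac12b^2+\tfrac94b+1\le b^2,
\]
so Lemma~\ref{lem:trellis} provides a $(q,s)$-trellis. Since $\frac1q+\frac{12}s\le\frac4b+\frac6b=\frac{10}b$, the claim follows from Lemma~\ref{lem:cross}.

Take a thicket $\cH$ attaining $\tau^f(G)$, and consider the {\tt Packing-LP} of $\cG_\cH$ with one variable for each member of $\cH$. It has $|V|$ constraints, so a basic optimal solution is supported on a subfamily $\cH'$ of at most $|V|$ sets. This subfamily is a thicket with the same fractional hitting size. By (\ref{eq:game}), the game $\cG_{\cH'}$ has dual gap at least $b/10$.
\end{proof}

Next we show that games built from thickets are the worst games on every graph, up to a factor of two. We use the following result.

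\begin{theorem}[Reed and Seymour~\cite{RS98}]\label{thm:RS}
Let $p\ge1$ and let $\Gamma$ be a graph with no $K_{p+1}$ minor. Then its stable sets can be given non-negative weights, of total at most $2p$, so that the stable sets containing any given node have total weight at least one.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The lower bound is immediate from (\ref{eq:game}). For the upper bound, take any game $\cG$. Let $y$ be a rational optimal solution to its {\tt Packing-LP}, supported on coalitions of positive value. Choose a positive integer $N$ for which $Ny$ is integral. Form a graph $\Gamma$ with $Ny_S$ nodes representing each coalition $S$, where two nodes are adjacent if their coalitions intersect. Every agent belongs to the coalitions of at most $N$ nodes.

Let $p$ be the largest integer such that $\Gamma$ has a $K_p$ minor, and let $B_1,\dots,B_p$ be the branch sets of such a minor. Let $H_j$ be the union of the coalitions represented in $B_j$. Each $H_j$ is connected in $G$, because $B_j$ is connected in $\Gamma$. Any two of these sets intersect, because their branch sets are adjacent. So they form a thicket. The branch sets are disjoint, so each agent lies in $H_j$ for at most $N$ indices $j$. Any fractional hitting set $x$ of this thicket therefore satisfies
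\[
p\le\sum_{j=1}^p x(H_j)\le N\,x(V).
\]
It follows that $p\le N\tau^f(G)$.

Give each node the value of its coalition. The total value is $N\rho^f(\cG)$. A stable set of $\Gamma$ represents pairwise disjoint coalitions, so its value is at most $\rho(\cG)$. Summing over the weighted stable sets of Theorem~\ref{thm:RS}, we obtain
\[
N\rho^f(\cG)\le2p\,\rho(\cG)\le2N\tau^f(G)\,\rho(\cG).\qedhere
\]
\end{proof}

With Example~2, this recovers the bound $2\sqrt n\le\sqrt{8\tau(K_n)}$ for cliques, which shows that Theorem~\ref{thm:main} has the right order.

\section{The Primal Integrality Gap}\label{sec:primal}

It remains to prove Theorem~\ref{thm:primal}. The clique $K_n$ has worst primal gap about $n/4$, but its thicket number is only $\lceil n/2\rceil$ \cite{BLV15}. We will attach vertices of degree two that nearly double the thicket number while barely increasing the gap. They are attached along a geometric graph in which any two large sets touch, although a suitable random cut rarely splits any given edge. This use of concentration of measure is in the spirit of Bollob\'as and Erd\H{o}s~\cite{BE76}.

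Fix an integer $m\ge2$ and put $\eta=2^{-m}$. Take an integer $d\ge m^2/\eta^4$, and let $X=\{0,1\}^d$ and $n=2^d$. Two distinct points of $X$ are \emph{close} if their Hamming distance is at most $\eta d/m$. The graph $G_{m,d}$ consists of a clique on $X$ and, for each close pair $\{u,w\}$, of $2n+1$ further vertices adjacent to exactly $u$ and $w$. We call these further vertices \emph{buds}.

\begin{lemma}\label{lem:large}
The thicket number of $G_{m,d}$ is greater than $(1-\eta)n$.
\end{lemma}

\begin{proof}
We first show that any two disjoint sets $A,B\subseteq X$ of size at least $\eta n$ contain a close pair, with one point in each. Let $D$ be the Hamming distance between $A$ and $B$, and let $f(u)$ be the Hamming distance from $u$ to $A$. Changing one coordinate changes $f$ by at most one. So, for uniformly random $u\in X$, the Efron--Stein inequality gives $\operatorname{Var}f\le d/4$ \cite[Corollary~3.2]{BLM13}. On the other hand, $f=0$ on $A$ and $f\ge D$ on $B$. For independent uniform $u$ and $u'$, this gives
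\[
\operatorname{Var}f=\tfrac12\,\mathbb{E}\,[(f(u)-f(u'))^2]\ge\eta^2D^2.
\]
Hence $D\le\sqrt d/(2\eta)\le\eta d/m$, as required.

For each set $Y$ of at most $(1-\eta)n$ vertices, let $H_Y$ consist of $X\setminus Y$ and all buds outside $Y$ that have a neighbour in $X\setminus Y$. This set is connected. Take two such sets $H_Y$ and $H_{Y'}$. Either $X\setminus Y$ and $X\setminus Y'$ intersect, or there is a close pair with one point in each. In the second case, one of the $2n+1$ buds of that pair avoids $Y\cup Y'$, and it belongs to both $H_Y$ and $H_{Y'}$. So the sets $H_Y$ form a thicket. No such $Y$ is a hitting set, since it misses $H_Y$.
\end{proof}

\begin{lemma}\label{lem:small}
The primal integrality gap of $G_{m,d}$ satisfies
\[
\frac{\kappa(\cG)}{\kappa^f(\cG)}\lall\left(\tfrac14+2\eta\right)n+3.
\]
\end{lemma}

\begin{proof}
Let $x$ be an optimal fractional solution to the {\tt Covering-LP}, and let $L=x(V)=\kappa^f(\cG)$. Some coalition has a positive integer value, so $L\ge1$. For $A\subseteq X$, let $A^*$ consist of $A$ and all buds with a neighbour in $A$. We claim that some $A\subseteq X$ satisfies
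\begin{equation}\label{eq:unpaid}
x(A^*)<1\qquad\text{and}\qquad|A|\ge\left(\tfrac1L-2\eta\right)n.
\end{equation}
Put $j=\lceil2^m/L\rceil-2$, so that $\frac1L-2\eta\le j\eta<\frac1L-\eta$. If $j\le0$, take $A=\emptyset$. Otherwise, choose $m$ distinct coordinates uniformly at random and, independently, $j$ distinct strings from $\{0,1\}^m$ uniformly at random. Let $A$ be the set of points whose restriction to these coordinates is one of these strings.

Then $|A|=j\eta n$, and each point of $X$ lies in $A$ with probability $j\eta$. A close pair differs on one of the chosen coordinates with probability at most $m\cdot\eta/m=\eta$. So each bud lies in $A^*$ with probability at most $j\eta+\eta$. Hence the expectation of $x(A^*)$ is at most $(j+1)\eta L<1$, and some choice of $A$ satisfies (\ref{eq:unpaid}).

Define integral payments by
\[
z_u=\begin{cases}
0&\text{if }u\in A,\\
\lceil x(\{u\}^*)\rceil&\text{if }u\in X\setminus A,\\
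\lfloor x_u\rfloor&\text{if }u\text{ is a bud.}
\end{cases}
\]
We check that $z(S)\ge v(S)$ for every connected set $S$. If $S$ avoids $X$, it is a single bud $u$, and $v(S)\le\lfloor x_u\rfloor$. Otherwise every bud in $S$ has a neighbour in $S\cap X$, so
\[
v(S)\le x(S)\le x(A^*)+\sum_{u\in(S\cap X)\setminus A}x(\{u\}^*)<1+z(S).
\]
Both $v(S)$ and $z(S)$ are integers, so $v(S)\le z(S)$.

Each vertex lies in at most two of the sets $\{u\}^*$. Therefore $\kappa(\cG)\le z(V)\le|X\setminus A|+3L$. By (\ref{eq:unpaid}) and $L\ge1$,
\[
\frac{\kappa(\cG)}{\kappa^f(\cG)}\le\frac1L\left(1-\frac1L+2\eta\right)n+3\le\left(\tfrac14+2\eta\right)n+3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
By Lemmas~\ref{lem:large} and~\ref{lem:small}, every game over $G_{m,d}$ has primal gap at most
\[
\frac{\frac14+2\eta+\frac3n}{1-\eta}\cdot\tau(G_{m,d}).
\]
Choose $m$ so that $(\frac14+2\eta)/(1-\eta)<\frac14+\varepsilon$. For all sufficiently large $d$, the coefficient above is less than $\frac14+\varepsilon$. By Lemma~\ref{lem:large}, the thicket number tends to infinity with $d$.
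\end{proof}

\end{document}
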